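# Exact Growth of Perturbations in a Universe with Superfluid Dark Matter Coupled to Baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superfluid dark matter is meant to act as cold dark matter in cosmology and to produce a MOND force in galaxies through a phonon–baryon coupling $\alpha$. Banerjee, Bera and Mota reported that this coupling makes perturbations grow as $a^{5/2}$, and inferred $\alpha\le10^{-8}$ for $m=1$ eV and $\Lambda=500$ eV. Here we solve the coupled system in general relativity, including the response of the baryons. At zero sound speed we obtain all four scalar modes, for every wavenumber and any coupling strength. The total density contrast obeys exactly the LCDM equation, and there is no $a^{5/2}$ mode. For comoving fluids the agreement persists non-linearly until shell crossing. We also bound the correction from the superfluid pressure. The coupling remains observable because it transfers mass to the baryons: the growth between redshift $z_i$ and today is that of LCDM multiplied by $\sqrt{G_i/G_0}$. The tolerance used in the earlier work then gives $|\alpha|\le10^{-11}$. Nucleosynthesis gives $|\alpha|\le2.9\times10^{-10}$, and lunar laser ranging gives $|\alpha|\le1.2\times10^{-12}$ if the description holds locally. For a constant coupling, these limits exclude a MOND-strength phonon force from a non-relativistic superfluid, whatever its equation of state.

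## 1 Introduction

The Lambda-Cold Dark Matter (LCDM) model accounts for the microwave background and large scale structure with a few parameters [1]. Galaxies, however, show a close relation between their baryons and their dynamics. This relation is described economically by Modified Newtonian Dynamics (MOND), with an acceleration scale $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$ [2]. It is therefore natural to look for a single substance that behaves as cold dark matter on large scales and mediates a MOND force on small ones.

The superfluid dark matter of Berezhiani and Khoury [3, 4] is such a proposal. It has a particle mass $m$, a self-interaction scale $\Lambda$ and a phonon–baryon coupling $\alpha$. Requiring a dust-like background gives $\alpha\ll2.4\times10^{-4}(m/{\rm eV})^2$ [3].

Banerjee, Bera and Mota [5] extended the analysis to linear perturbations, with the baryon evolution prescribed to be that of LCDM. They found growth as $a^{5/2}$, and no growth in the absence of baryons. Allowing a $0.13\%$ departure from LCDM, they obtained $\alpha\le10^{-8}$ for $m=1$ eV and $\Lambda=500$ eV. They left the relativistic and non-linear problems open. Tema [6] later studied relativistic perturbations, but without the baryon coupling.

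Two other developments are relevant. Mistele [7] pointed out that the coupling violates conservation of the superfluid charge and can make the baryon term depend on time. He estimated the time scale in galaxies and constructed a two-field model that avoids the problem [8]. Liberati, Pomakov and Silveravalle [9] identified the interaction with a conformal coupling of baryons to a scalar field.

In this paper we let the baryons respond to the coupling and solve the resulting equations. This gives the growth factor to all orders in $\alpha$, a class of exact non-linear solutions, and stronger bounds on the parameters. The treatment is analytic, and all observational inputs are published limits.

## 2 Dark Matter Superfluid: Covariant Overview

We use $\hbar=c=1$, signature $(-+++)$ and $M_{Pl}=(8\pi G)^{-1/2}$. The non-relativistic theory is [3]

$$
\mathcal L=\frac{2\Lambda(2m)^{3/2}}{3}X^{3/2}-\lambda\theta\rho_b,\qquad X=\dot\theta-m\Phi-\frac{(\nabla\theta)^2}{2m}. \tag{2.1}
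$$

The coupling defines a dimensionless number and a rate,

$$
\lambda=\frac{\alpha\Lambda}{M_{Pl}},\qquad \Gamma=\lambda m. \tag{2.2}
$$

A relativistic superfluid is described by its full phase $\Theta=mt+\theta$ [10]. Its chemical potential and four-velocity are

$$
\mu=\sqrt{-\nabla^\nu\Theta\,\nabla_\nu\Theta},\qquad u_\nu=-\nabla_\nu\Theta/\mu, \tag{2.3}
$$

and $\mu\simeq m+X$ in the non-relativistic limit. With a vacuum energy $\rho_V$ and pressureless baryons, the action is

$$
I=\int d^4x\sqrt{-g}\left[\frac{M_{Pl}^2}{2}R-\rho_V+P(\mu)\right]-\sum_{\rm baryons}m_b\int A(\Theta)\,d\tau. \tag{2.4}
$$

The model (2.1) corresponds to

$$
P=\frac{2\Lambda}{3}(\mu^2-m^2)^{3/2},\qquad A=1+\lambda(\Theta-\Theta_0). \tag{2.5}
$$

Here $\Theta_0$ is the present phase, so that $A=1$ today. The solutions below hold for any smooth positive $A$. Formulas containing $\lambda$ or $\Gamma$ refer to the linear function in (2.5).

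The superfluid has number density $n=P'(\mu)$ and stress tensor $T_s^{\nu\sigma}=\mu n\,u^\nu u^\sigma+Pg^{\nu\sigma}$. Let $n_b$ and $U^\nu$ be the number density and four-velocity of the baryons. Write $\rho_*=m_bn_b$, so that their mass density is $\rho_b=A\rho_*$. Variation of $\Theta$ and conservation of baryon number give

$$
\nabla_\nu(nu^\nu)=-A'\rho_*,\qquad \nabla_\nu(\rho_*U^\nu)=0, \tag{2.6}
$$

and variation of the worldlines gives

$$
U^\nu\nabla_\nu(AU_\sigma)=-\nabla_\sigma A. \tag{2.7}
$$

The first equation in (2.6) is the covariant form of the continuity equation used in [3, 5].

**The baryon mass must change.** One might try to keep (2.6) while holding the baryon mass fixed. Einstein's equations do not allow this. Since $\mu u_\nu$ is a gradient, $u^\nu\nabla_\nu(\mu u_\sigma)=-\nabla_\sigma\mu$. Together with $dP=n\,d\mu$ and (2.6), this gives

$$
\nabla_\nu T_s^{\nu\sigma}=\mu u^\sigma\nabla_\nu(nu^\nu)=\rho_*\nabla^\sigma A. \tag{2.8}
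$$

Suppose that the baryons are dust with some mass $M$ per particle, and that no other component exchanges energy with the two fluids. The Bianchi identity then requires $n_bU^\nu\nabla_\nu(MU^\sigma)=-\rho_*\nabla^\sigma A$. Contracting with $U_\sigma$, we find

$$
\frac{dM}{d\tau}=m_b\frac{dA}{d\tau}. \tag{2.9}
$$

The mass removed from the superfluid therefore appears in the baryons. In particular, $A$ must contain the full phase $\Theta$, including the term $mt$.

**Quantities measured with atoms.** We let all Standard Model masses scale with $A$. This amounts to coupling them to the metric $A^2g_{\nu\sigma}$, which respects the weak equivalence principle and leaves light rays unchanged. An atomic clock then reads $d\tilde t=A\,d\tau$, and Newton's constant in atomic units is $G_{\rm eff}=GA^2$.

Let $v$ be the relative speed of a baryon and the superfluid, and let $\gamma=-U\cdot u=(1-v^2)^{-1/2}$. Along the baryon worldline $d\Theta/d\tau=\mu\gamma$, and hence

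$$
\frac1G\frac{dG_{\rm eff}}{d\tilde t}=2\Gamma\,\frac{\mu}{m}\,\gamma. \tag{2.10}
$$

For $\mu\ge m$, the drift has the sign of $\Gamma$ and magnitude at least $2|\Gamma|$. This holds for any flow and any $P$.

The phonon acceleration $\mathsf a^\sigma$ of the baryon follows by projecting (2.7) orthogonally to $U$:

$$
\mathsf a^\sigma=\frac{A'}{A}\,\mu\,(u^\sigma-\gamma U^\sigma).
$$

The vector in brackets has norm $\gamma v$. We thus obtain the exact identity

$$
|\mathsf a|=v\left|\frac{d\ln A}{d\tau}\right|=\frac v2\left|\frac{d\ln G_{\rm eff}}{d\tau}\right|. \tag{2.11}
$$

It requires only that $\nabla\Theta$ be timelike.

Bounding a conformal coupling through the drift of $G$ is a known method in scalar-tensor gravity [11, 12]. In a superfluid the bound cannot be weakened by slowing the field, because the phase rotates at the rate $\mu\simeq m$.

## 3 Cosmological Solutions

At low density the energy density and sound speed of the superfluid are

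$$
\rho_s\simeq mn+\frac{n^3}{24\Lambda^2m^3},\qquad c_s\simeq\frac{\rho_s}{2\Lambda m^3}. \tag{3.1}
$$

For the parameters of [5], $c_s\simeq10^{-5}$ at $z=1000$, and it then falls as $a^{-3}$. In this section we take the *cold limit*, $\Lambda\to\infty$ at fixed $\lambda$. Section 4 bounds the error that this introduces.

In the cold limit $\rho_s=mn$, and $n$ becomes a Lagrange multiplier imposing $\mu=m$. This is the constrained scalar description of dust [13]. Different couplings of such dust to matter were considered in [14].

The function $t=\Theta/m$ now has a unit timelike gradient. The superfluid flow is therefore geodesic, and $t$ is its proper time. Taking spatial coordinates that are constant along this flow, we have exactly

$$
ds^2=-dt^2+g_{ij}\,dx^idx^j,\qquad A=A(t). \tag{3.2}
$$

In these coordinates the coupling has no spatial gradient, which is what makes the system solvable.

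### 3.1 Background Solutions

In a flat Friedmann universe, (2.6) gives $\rho_*\propto a^{-3}$ and

$$
\frac{d}{dt}(a^3\rho_s)=-\dot A\,a^3\rho_*=-\frac{d}{dt}(a^3\rho_b).
$$

The total density $\rho=\rho_s+\rho_b$ therefore scales as $a^{-3}$. Neglecting radiation and setting $a=1$ today,

$$
H^2=H_0^2\left(\Omega_ma^{-3}+1-\Omega_m\right). \tag{3.3}
$$

The baryon and superfluid fractions are

$$
F=\frac{\rho_b}{\rho}=fA(t),\qquad S=1-F, \tag{3.4}
$$

where $f$ is the present baryon fraction. We work on time intervals in which $0<F<1$.

For the linear coupling, $A=1+\Gamma(t-t_0)$. Equation (2.10) shows that Newton's constant is then exactly linear in atomic time:

$$
G_{\rm eff}=G\left[1+2\Gamma(\tilde t-\tilde t_0)\right]. \tag{3.5}
$$

To convert rates into parameters we use $\alpha\Lambda m=\Gamma M_{Pl}=5.08\times10^4\,{\rm eV}^2\,(\Gamma\cdot{\rm yr})$.

The limiting value of [5], $\alpha\Lambda m=5\times10^{-6}\,{\rm eV}^2$, corresponds to $\Gamma=9.8\times10^{-11}\,{\rm yr}^{-1}$. By (3.5), $G_{\rm eff}$ would have vanished only $5.1$ Gyr ago. That value is therefore far from the LCDM regime.

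*Bounds on the model parameters:*

- **From nucleosynthesis.** The primordial abundances alone give $G_{\rm BBN}/G=0.98\pm0.06$ at $95.4\%$ confidence [15]. We assume that the dark sector has negligible energy density at that epoch. We also assume that $\Theta$ increased or stayed constant during any short period before the superfluid description became valid. Integrating (2.10) over $\tilde t_0=13.8$ Gyr gives $2|\Gamma|\tilde t_0\le|1-G_{\rm BBN}/G|\le0.08$. Hence
$$
|\Gamma|\le2.9\times10^{-12}\,{\rm yr}^{-1},\qquad|\alpha|\Lambda m\le1.5\times10^{-7}\,{\rm eV}^2. \tag{3.6}
$$
This argument uses only $\mu\ge m$, and does not need the cold limit.

- **From lunar laser ranging.** The measured drift is $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ [16]. Suppose that (2.4) holds in the Earth–Moon system with the same $\lambda$, and that no other effect cancels the drift in the orbital fit. At two standard deviations, (2.10) then gives
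$$
|\Gamma|\le1.2\times10^{-14}\,{\rm yr}^{-1},\qquad|\alpha|\Lambda m\le6.1\times10^{-10}\,{\rm eV}^2. \tag{3.7}
$$

### 3.2 Perturbations

Write $g_{ij}=a^2(\delta_{ij}+h_{ij})$ in (3.2), and let $h$ be the trace of $h_{ij}$. We define the contrasts $\delta_s$ and $\delta_b$ on surfaces of constant $\Theta$. They are then gauge invariant and take the same values in atomic units. The total contrast is

$$
\delta=S\delta_s+F\delta_b,
$$

and $\vartheta=\partial_iU^i$ is the divergence of the baryon velocity relative to the superfluid.

Since $\sqrt{-g}=a^3(1+h/2)$, the two equations (2.6) become

$$
\dot\delta_b=-\frac{\dot h}{2}-\vartheta,\qquad \frac{d}{dt}(S\delta_s)=-\frac{S\dot h}{2}-\dot F\delta_b. \tag{3.8}
$$

The spatial part of (2.7) reads

$$
\frac{d}{d\tau}(AU_i)=\frac A2\,\partial_ig_{jk}\,U^jU^k.
$$

Its right-hand side is beyond linear order. Using $U_i=a^2U^i$ and $F\propto A$, we obtain

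$$
Fa^2\vartheta=C_3, \tag{3.9}
$$

with $C_3$ independent of time. Finally, the Einstein equation for $R_{00}$ gives

$$
\frac{d}{dt}(a^2\dot h)=-8\pi G\rho a^2\delta. \tag{3.10}
$$

No sub-horizon approximation has been made.

When we compute $\dot\delta$ from (3.8), the terms containing $\dot F$ cancel, leaving

$$
\dot\delta=-\frac{\dot h}{2}-F\vartheta. \tag{3.11}
$$

Multiply this by $a^2$ and differentiate. The last term drops out by (3.9), and (3.10) then gives

$$
\boxed{\ddot\delta+2H\dot\delta-4\pi G\rho\,\delta=0.} \tag{3.12}
$$

This is the LCDM growth equation on the LCDM background (3.3), for every coupling function and every wavenumber. Its two solutions are $H$ and [17]

$$
D(a)=\frac52\Omega_mH_0^2H\int_0^a\frac{da'}{(a'H)^3}=a\;{}_2F_1\!\left(\frac13,1;\frac{11}6;-\frac{1-\Omega_m}{\Omega_m}a^3\right). \tag{3.13}
$$

To recover the separate fluids, define $r=\delta-\delta_b$. Equations (3.8) and (3.11) give $\dot r=S\vartheta$, which can be integrated with (3.9). The general scalar solution is

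$$
\boxed{\begin{aligned}
\delta&=C_1D+C_2H, & r&=C_4+C_3\int_{t_i}^t\frac{S}{Fa^2}\,dt',\\
\delta_b&=\delta-r, & \delta_s&=\delta+\frac FS\,r.
\end{aligned}} \tag{3.14}
$$

The four functions $C_j(\mathbf k)$ match arbitrary initial values of $\delta$, $\dot\delta$, $\delta_b$ and $\vartheta$. The coupling enters only through $r$. In the adiabatic growing mode, $\delta_s=\delta_b=C_1D$.

The cancellation is an instance of the dark degeneracy [18]. To first order, the two stress tensors add up to that of a single conserved dust. The total therefore also behaves as ordinary dust in the presence of further components that interact with it only through gravity.

**Origin of the $a^{5/2}$ term.** During matter domination $t\propto a^{3/2}$, and the growing mode has

$$
\delta\rho_s=\rho S\delta\;\propto\;S(0)\,a^{-2}-f\Gamma\,t\,a^{-2}. \tag{3.15}
$$

The second term is negative for $\Gamma>0$ and scales as $a^{-1/2}$, like the coupling term in eq. (3.15) of [5]. Dividing it by $a^{-3}$ produces $a^{5/2}$. However, the background density $\rho S$ contains the same factor $S(0)-f\Gamma t$, so the contrast is exactly proportional to $a$. The term describes the depletion of the superfluid, and it can never exceed the first term while $\rho_s>0$.

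Equation (3.12) also holds for $f=0$, so the superfluid clusters without baryons. The opposite conclusion in [5] rests on their eq. (3.14), which lacks the divergence of the superfluid current.

**Growth as a function of observed redshift.** Atomic frequencies are proportional to $A$, so a comoving source has redshift

$$
1+z=\frac{1}{aA}. \tag{3.16}
$$

Start the growing mode at a redshift $z_i$ in the matter era, where $D\simeq a$. By today it has grown by the factor $(1+z_i)A_iD(1)$. In LCDM with the same $\Omega_m$, the factor is $(1+z_i)D(1)$. For equal initial amplitudes we therefore have

$$
\boxed{\frac{\delta(z=0)}{\delta_{\rm LCDM}(z=0)}=A_i=\sqrt{\frac{G_{\rm eff}(z_i)}{G}}=\sqrt{1-2\Gamma(\tilde t_0-\tilde t_i)}.} \tag{3.17}
$$

The only correction is the $O(a_i^3)$ difference between $D(a_i)/a_i$ and unity. The first two equalities hold for any coupling function. A positive $\alpha$ thus reduces the growth over a given range of redshift.

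With $z_i=1000$ and the $0.13\%$ tolerance of [5], eq. (3.17) requires $|\Gamma|\tilde t_0\le1.3\times10^{-3}$, that is,

$$
|\alpha|\Lambda m\le4.8\times10^{-9}\,{\rm eV}^2. \tag{3.18}
$$

The variable compared in [5] is $S\delta_s$. Its first-order deviation is larger by the factor $1/(1-f)$, so (3.18) is slightly conservative.

### 3.3 Non-linear Solutions

Take any solution of Einstein's equations with vacuum energy and irrotational dust. Let the dust have density $\rho$ and velocity $u_\nu=-\nabla_\nu T$, and let $b>0$ be any function that is constant along the flow. Set

$$
\Theta=mT,\qquad U=u,\qquad\rho_*=b\rho,\qquad\rho_s=(1-bA)\rho. \tag{3.19}
$$

We check the field equations of the cold theory in turn.

1. The constraint $\mu=m$ holds because $u$ is a unit vector.
2. Baryon number is conserved because $\nabla_\nu(\rho u^\nu)=0$ and $u\cdot\nabla b=0$.
3. The phonon equation holds because $\nabla_\nu(\rho_su^\nu)=-b\rho\,u\cdot\nabla A=-mA'\rho_*$.
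4. Equation (2.7) holds because $u$ is geodesic and $\nabla_\sigma A=-(dA/dT)\,u_\sigma$.
5. The total matter stress tensor is $\rho u^\nu u^\sigma$, so the metric is unchanged.

Thus (3.19) is an exact solution wherever $0<bA<1$.

Conversely, consider a smooth cold solution with $U=u$ on an initial surface. By step 4, the superfluid flow lines solve the baryon equation of motion. Uniqueness for this ordinary differential equation then gives $U=u$ at later times. The sum of the two stress tensors is conserved irrotational dust, so the solution has the form (3.19).

Initially comoving fluids therefore evolve exactly as LCDM dust, up to shell crossing or exhaustion of the superfluid. In particular, the linear threshold for spherical collapse in the matter era is $\frac{3}{20}(12\pi)^{2/3}\simeq1.686$ for every such coupling.

## 4 Solution at Finite Sound Speed

### 4.1 Fluid equations

We now restore the pressure. For $c_s\ll1$ it matters only well inside the horizon, so we use Newtonian fluid equations. We keep the terms in $k^2c_s^2$ and neglect relative corrections of order $c_s^2$. We also take $k/a$ to be much larger than $H$ and $|\dot A/A|$.

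The superfluid peculiar velocity is $\mathbf v_s=-\nabla\delta\Theta/(ma)$. Taking the gradient of the definition of $X$ gives its Euler equation. In (2.7) we substitute $\nabla A=-\dot A\,a\mathbf v_s$. The two equations are

$$
\frac{d}{dt}(a\mathbf v_s)=-\nabla(\Phi+c_s^2\delta_s),\qquad
\frac{d}{dt}(a\mathbf v_b)=-\nabla\Phi+\frac{\dot F}{F}\,a(\mathbf v_s-\mathbf v_b). \tag{4.1}
$$

The phonon force thus acts as a drag between the fluids. With $\vartheta_{s,b}=\nabla\cdot\mathbf v_{s,b}/a$, the remaining equations are

$$
\dot\delta_b=-\vartheta_b,\qquad\frac{d}{dt}(S\delta_s)=-S\vartheta_s-\dot F\delta_b,\qquad\nabla^2\Phi=4\pi G\rho a^2\delta. \tag{4.2}
$$

It follows that $\dot\delta=-S\vartheta_s-F\vartheta_b$ and $\dot r=-S(\vartheta_s-\vartheta_b)$. Differentiate these relations, use (4.1), and define $\Delta=S\delta_s=S\delta+Fr$. In Fourier space the result is

$$
\frac{d}{dt}(a^2\dot\delta)-4\pi G\rho a^2\delta=-k^2c_s^2\Delta, \tag{4.3}
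$$

$$
\frac{d}{dt}\left(\frac FS\,a^2\dot r\right)=-k^2c_s^2\,\frac FS\,\Delta. \tag{4.4}
$$

In (4.3) the drag has cancelled against the momentum carried by the transferred mass. For $c_s=0$ we recover (3.14).

### 4.2 Perturbations

We start in the growing mode, with $\delta=D$, $\dot\delta=\dot D$ and $r=\dot r=0$ at $t_i$. Define

$$
\xi(t)=\int_{t_i}^t\frac{dt'}{a^2D^2},\qquad
\sigma=\max_{[t_i,t_0]}a^3c_s,\qquad
\kappa=\max_{t_i\le t'\le t''\le t_0}\frac{(F/S)(t')}{(F/S)(t'')}. \tag{4.5}
$$

Note that $\kappa\ge1$, with equality whenever $A$ is non-decreasing. This includes every $\alpha\ge0$.

The Green function of the left-hand side of (4.3) is

$$
\mathcal G(t,t')=D(t)D(t')\,[\xi(t)-\xi(t')]\ge0.
$$

Integrating (4.3) and (4.4) gives

$$
\delta-D=-k^2\int_{t_i}^t\mathcal G\,c_s^2\Delta\,dt',\qquad
r=-k^2\int_{t_i}^t\mathcal K\,c_s^2\Delta\,dt', \tag{4.6}
$$

where

$$
\mathcal K(t,t')=\frac{F(t')}{S(t')}\int_{t'}^t\frac{S}{Fa^2}\,dt''.
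$$

The quantity $a^2\partial_t\mathcal G$ equals one at $t=t'$. Its time derivative is $4\pi G\rho a^2\mathcal G\ge0$. Hence $\mathcal G\ge\int_{t'}^tdt''/a^2$, and so $0\le\mathcal K\le\kappa\mathcal G$.

Now let

$$
J(t)=\frac{k^2}{D(t)}\int_{t_i}^t\mathcal G\,c_s^2|\Delta|\,dt'.
$$

Equations (4.6) imply $|\delta/D-1|\le J$ and $|r|/D\le\kappa J$. Since $S+F=1$, they also imply $|\Delta|/D\le1+\kappa J$.

Euler's integral for the hypergeometric function in (3.13) shows that $D\le a$. Therefore $c_s^2a^2D^4\le\sigma^2$. Changing the integration variable to $\xi$, we find

$$
J(\xi)=k^2\int_0^\xi(\xi-\xi')\,c_s^2a^2D^4\,\frac{|\Delta|}{D}\,d\xi'
\le k^2\sigma^2\int_0^\xi(\xi-\xi')\,[1+\kappa J(\xi')]\,d\xi'. \tag{4.7}
$$

The kernel is non-negative, so we may iterate this inequality. The resulting series is that of a hyperbolic cosine:

$$
1+\kappa J\le\cosh(\sqrt\kappa\,k\sigma\xi).
$$

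It remains to bound $\xi$. Equation (3.13) gives the Wronskian $a^2(H\dot D-\dot HD)=\frac52\Omega_mH_0^2$, from which

$$
\xi=\frac{2}{5\Omega_mH_0^2}\left(\frac{H_i}{D_i}-\frac HD\right).
$$

Dropping the last term, we conclude that for all $t_i\le t\le t_0$,

$$
\boxed{\left|\frac\delta D-1\right|\le\frac{\cosh(\sqrt\kappa\,k\ell)-1}{\kappa},\qquad
\frac{|r|}{D}\le\cosh(\sqrt\kappa\,k\ell)-1,} \tag{4.8}
$$

where

$$
\ell=\frac{2\sigma H_i}{5\Omega_mH_0^2D_i}.
$$

For $\alpha\ge0$ we have $\kappa=1$ and $\sigma=a_i^3c_s(t_i)$. At fixed initial sound speed, the bound is then independent of the coupling strength. Pressure changes each mode by a bounded factor and cannot produce a new power of $a$.

The leading term $(k\ell)^2/2$ in the first bound cannot be reduced. For $F\to0$ in a matter-dominated universe, (4.3) has the exact solution $\delta=a\cos(k\sigma\xi)$, and $\sigma\xi\to\ell$ at late times. This is the order-$1/2$ case of the classical Bessel solution for polytropes [19].

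**Parameters and initial conditions.** Take $a_i=10^{-3}$, together with the physical densities $0.143$ for matter and $0.120$ for dark matter [1]. These give $\sqrt{\Omega_m}H_0=1.26\times10^{-4}\,{\rm Mpc}^{-1}$ and $a^3\rho_s=9.7\times10^{-12}\,{\rm eV}^4$. Then

$$
\ell\simeq1.0\ {\rm kpc}\times\frac{500\ {\rm eV}^4}{\Lambda m^3}. \tag{4.9}
$$

Negative couplings allowed by nucleosynthesis have $\kappa<1.03$. For the parameters of [5], pressure therefore changes (3.17) by less than $10^{-4}$ for $k\le10\,{\rm Mpc}^{-1}$. This is well below the tolerance used in (3.18).

## 5 Results and Discussions

We have solved the linear perturbations of cold superfluid dark matter and baryons in general relativity, to all orders in their coupling. The total contrast follows the LCDM growth function, and the separate components are given by (3.14). The observable effect on the growing mode is the factor $\sqrt{G_i/G_0}$ in (3.17). It ties any change in growth to a change in Newton's constant.

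The bounds are collected below. Ours constrain the product $\alpha\Lambda m$, so they can be rescaled to other values of $m$ and $\Lambda$. For the growth bound this requires $k\ell\ll1$.

| Origin | Limit on $\lvert\alpha\rvert\Lambda m$ (eV²) | Limit on $\lvert\alpha\rvert$ for $m=1$ eV, $\Lambda=500$ eV | Gain over [5] |
|---|---|---|---|
| Ref. [5], $0.13\%$ tolerance | $5\times10^{-6}$ | $10^{-8}$ | – |
| Exact growth, same tolerance | $4.8\times10^{-9}$ | $1.0\times10^{-11}$ | $10^3$ |
| Nucleosynthesis | $1.5\times10^{-7}$ | $2.9\times10^{-10}$ | $34$ |
| Lunar ranging, if the theory holds locally | $6.1\times10^{-10}$ | $1.2\times10^{-12}$ | $8\times10^3$ |

The $0.13\%$ tolerance is a convention adopted for comparison with [5]. The last two rows rest on measurements.

We do not reproduce the numerical curves of [5]. Besides prescribing the baryon evolution, that calculation sets $H=1$ eV at $z=1000$, whereas the Friedmann equation gives about $3\times10^{-29}$ eV. This matters because the effect is controlled by $\Gamma/H$.

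The bounds also affect the galactic motivation of the model. For a non-relativistic superfluid, (2.11) reduces today to $|\mathsf a|=|\Gamma|v$. This relation does not involve $P$. It therefore holds on the MOND branch $X<0$, and also when the phonon kinetic term receives thermal corrections.

Suppose that $\lambda$ is the same in galaxies as in cosmology, as is approximately the case in the scenario of [3]. Restoring $c$, and using $a_0/c=1.26\times10^{-11}\,{\rm yr}^{-1}$, the nucleosynthesis bound gives

$$
|\mathsf a|\le0.23\,\frac vc\,a_0. \tag{5.1}
$$

Even for $v=3000\ {\rm km\,s^{-1}}$, this is only $2.3\times10^{-3}a_0$. No choice of $m$, $\Lambda$ and $\alpha$ with a constant coupling can then give a phonon acceleration of order $a_0$ from a non-relativistic superfluid. For example, the galactic parameters $\alpha=5.7$, $\Lambda=0.05$ meV and $m=1$ eV of [4] exceed (3.6) by a factor of about $2000$. This extends the time-scale estimate of [7] to an exclusion that is independent of the equation of state.

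These conclusions concern a single phase coupled to the baryon mass. They do not cover two-field models such as [8], or a coupling that is much weaker in the cosmological background than in galaxies. We have also taken the perturbations at the initial epoch as given. The effect of the superfluid pressure on the transfer function during the radiation era requires a separate calculation, as does the evolution after shell crossing.

## References

[1] Planck Collaboration, *Planck 2018 results. VI. Cosmological parameters*, Astron. Astrophys. 641 (2020) A6.

[2] M. Milgrom, Astrophys. J. 270 (1983) 365.

[3] L. Berezhiani and J. Khoury, *Theory of dark matter superfluidity*, Phys. Rev. D 92 (2015) 103510, arXiv:1507.01019.

[4] L. Berezhiani, B. Famaey and J. Khoury, *Phenomenological consequences of superfluid dark matter with baryon-phonon coupling*, JCAP 09 (2018) 021, arXiv:1711.05748.

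[5] S. Banerjee, S. Bera and D. F. Mota, *Growth of linear perturbations in a universe with superfluid dark matter*, JCAP 07 (2020) 034, arXiv:2001.02591. Equation numbers refer to the arXiv version.

[6] S. Tema, *Relativistic corrections and structure formation in dark matter superfluidity*, arXiv:2409.02953.

[7] T. Mistele, *The role of the chemical potential in coupling superfluid dark matter to baryons*, arXiv:1909.05710.

[8] T. Mistele, *Three problems of superfluid dark matter and their solution*, arXiv:2009.03003.

[9] S. Liberati, V. Pomakov and S. Silveravalle, *Bridging superfluid and nonminimally coupled BEC dark matter through RAQUAL*, arXiv:2607.26841.

[10] D. T. Son, *Low-energy quantum effective action for relativistic superfluids*, arXiv:hep-ph/0204199.

[11] E. Babichev, C. Deffayet and G. Esposito-Farèse, *Constraints on shift-symmetric scalar-tensor theories with a Vainshtein mechanism from bounds on the time variation of G*, arXiv:1107.1569.

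[12] A. Barreira et al., *K-mouflage gravity models that pass Solar System and cosmological constraints*, arXiv:1504.01493.

[13] E. A. Lim, I. Sawicki and A. Vikman, JCAP 05 (2010) 012; A. H. Chamseddine and V. Mukhanov, JHEP 11 (2013) 135.

[14] S. Vagnozzi, *Recovering a MOND-like acceleration law in mimetic gravity*, arXiv:1708.00603; L. Shen et al., *Direct couplings of mimetic dark matter and their cosmological effects*, arXiv:1710.03945.

[15] J. Alvey, N. Sabti, M. Escudero and M. Fairbairn, *Improved BBN constraints on the variation of the gravitational constant*, arXiv:1910.10730.

[16] L. Biskupek, J. Müller and J.-M. Torre, *Benefit of new high-precision LLR data for the determination of relativistic parameters*, arXiv:2012.12032.

[17] D. J. Heath, Mon. Not. R. Astron. Soc. 179 (1977) 351.

[18] M. Kunz, Phys. Rev. D 80 (2009) 123001, arXiv:astro-ph/0702615.

[19] S. Weinberg, *Gravitation and Cosmology*, Wiley (1972), section 15.9.
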